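\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,latexsym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\diam{\mathrm{diam}}
\def\cont{\mathrm{cont}}
\def\tr{\mathrm{tr}}

\begin{document}

\title{The least diameter of a Ramsey host in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite set $P$ in Euclidean space, let $d_P(r)$ be the infimum of the diameters of the finite sets that contain a monochromatic congruent copy of $P$ in each of their $r$-colorings. Frankl, Pach, Reiher, and R\"odl proposed to classify the Ramsey sets according to the growth of this function. We carry out the classification: for every Ramsey set $P$ of circumradius $\varrho$, the limit of $d_P(r)$ is $\max\{\diam(P),\sqrt2\,\varrho\}$.
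\smallskip

In particular, a set is almost diameter-Ramsey if and only if it is Ramsey and $\varrho\le\diam(P)/\sqrt2$. The sets that witness the upper bound can be placed on a sphere of any radius larger than $\varrho$.
\end{abstract}

\section{Introduction}

A finite set $R$ in a Euclidean space is an {\em $r$-host} for $P$, in symbols $R\longrightarrow(P)_r$, if in every $r$-coloring of $R$ some color class contains a congruent copy of $P$. The sets that have an $r$-host for every $r$ are the {\em Ramsey} sets of Erd\H os, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGM}. Each of them lies on a sphere. The least radius of such a sphere is the {\em circumradius} $\varrho(P)$.

Frankl, Pach, Reiher, and R\"odl~\cite{FPRR} asked how small a host can be, if size is measured by the diameter, as in Borsuk's problem. They introduced the following notions.

\medskip
\noindent{\bf Definition 1.} {\em For a Ramsey set $P$, put $d_P(r)=\inf\{\diam(R)\mid R\longrightarrow(P)_r\}$. The set $P$ is {\em almost diameter-Ramsey} if $d_P(r)=\diam(P)$ for all $r$, and {\em diameter-Ramsey} if, in addition, the infimum is always attained. It is {\em diameter-unbounded} if $d_P(r)\to\infty$.}
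\medskip

They proposed to classify all Ramsey sets by the behavior of the nondecreasing function $d_P$. Our main result determines its limit in every case.

\medskip
\noindent{\bf Theorem 2.} {\em Every Ramsey set $P$ satisfies
\[
\lim_{r\to\infty}d_P(r)=\max\bigl\{\diam(P),\ \sqrt2\,\varrho(P)\bigr\}\,.
\]}

\noindent{\bf Corollary 3.} {\em A finite set is almost diameter-Ramsey if and only if it is Ramsey and $\varrho(P)\le\diam(P)/\sqrt2$. No set is diameter-unbounded.}
\medskip

The inequality holds whenever the circumcenter lies in the convex hull of $P$, because then $2\varrho(P)^2$ is an average of squared distances in $P$. All transitive sets and all sets of at most five concyclic points are Ramsey~\cite{OAI}. Thus we obtain

\medskip
\noindent{\bf Corollary 4.} {\em Every finite set with a transitive group of isometries is almost diameter-Ramsey. A set of three, four, or five points on a circle is almost diameter-Ramsey if and only if it is not contained in an arc shorter than a quarter of the circle.}
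\medskip

The lower bound in Theorem 2 comes from an argument of Corsten and N.~Frankl~\cite{CF}. The new part is the upper bound, which we prove in a stronger form.

\medskip
\noindent{\bf Theorem 5.} {\em Let $P$ be a Ramsey set, and let $r\ge2$, $\eps>0$, and $\varrho'>\varrho(P)$. There is a finite set $R$ on a sphere of radius $\varrho'$ such that $R\longrightarrow(P)_r$ and
\[
\diam(R)\le\max\bigl\{\diam(P),\ \sqrt2\,\varrho(P)\bigr\}+\eps\,.
\]}

We do not decide when the infimum in Definition 1 is attained; see Section 7.
\smallskip

Section 2 reviews earlier work. In Section 3 we deduce Theorems 2 and 5 from four propositions. They concern colorings of words, rearrangements of binary trees, and signed families of affine images of $P$, and they are proved in Sections 4, 5, and 6. We close with some remarks and questions.

\section{A short history}

{\bf I. Ramsey sets.} Bricks~\cite{EGM}, simplices~\cite{FR}, and sets with a solvable transitive group of isometries~\cite{Kr} have long been known to be Ramsey. In 2026, P\'alv\"olgyi~\cite{Pa2} exhibited a cyclic heptagon that is not Ramsey, disproving Graham's conjecture that all spherical sets are. A preprint of OpenAI~\cite{OAI} characterizes the Ramsey sets by a tensor condition over their coordinate fields.
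\medskip

\noindent{\bf II. Small hosts.} The study of hosts on spheres goes back to Graham~\cite{Gr}. Matou\v sek and R\"odl~\cite{MR} showed that a simplex has hosts on spheres of radius arbitrarily close to its circumradius. P\'alv\"olgyi~\cite{Pa1} proved the same for solvable transitive sets. In these cases $d_P(r)\le2\varrho(P)$. In particular, the regular pentagon, suggested in~\cite{FPRR} as a candidate, is not diameter-unbounded. A bound on the radius alone cannot give Theorem 2, since it allows nearly antipodal pairs in the host.
\smallskip

Bricks, non-obtuse triangles, and almost regular simplices are diameter-Ramsey~\cite{FPRR}. Corsten and Frankl~\cite{CF} proved that no set with $\varrho(P)>\diam(P)/\sqrt2$ is. Mao found diameter-Ramsey simplices whose circumcenter lies outside their convex hull~\cite{Ma1}, and showed that all triangles with angles below $135^\circ$ are diameter-Ramsey~\cite{Ma2}.
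\medskip

\noindent{\bf III. Sources of the method.} Our plan uses signed weights with vanishing marginals, an identity of commutator type, and finally the Hales--Jewett theorem. It is modeled on the approach of~\cite{OAI}, although no result from there enters the proofs of Theorems 2 and 5. Section 4 is K\v r\'\i\v z's merging argument~\cite{Kr}, run with Kneser graphs in the spirit of~\cite{Pa1}. The first part of Section 5 adapts the commutator calculus of free groups to trees. In Section 6 we use Hyers' stability argument~\cite{Hy}, Gaussian averaging as in the theory of twisted Hilbert spaces~\cite{KP,Kw}, and the Johnson--Lindenstrauss lemma~\cite{JL}.

\section{Proofs of Theorems 2 and 5}

From now on, $P=\{p_1,\ldots,p_s\}$ is a Ramsey set with $s\ge2$. We assume that it spans $\RR^m$ affinely and lies on the unit sphere about the origin. Put
\[
\tau=\max\bigl\{0,\,-\min_{a,b}\langle p_a,p_b\rangle\bigr\},\qquad\text{so that}\qquad \max\{\diam(P),\sqrt2\}=\sqrt{2+2\tau}\,.
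\]

\noindent{\bf Proof of Theorem 2.} The upper bound is contained in Theorem 5, and $d_P(r)\ge\diam(P)$ is trivial. Fix $\eta\in(0,1)$. By Jung's theorem, a finite set $R$ with $\diam^2(R)\le2(1-\eta)$ can be translated into the ball $|z|^2\le1-\eta$.

Write $0=\sum\lambda_ap_a$ with $\sum\lambda_a=1$, and put $\Lambda=\sum|\lambda_a|$. Every congruent copy $z_1,\ldots,z_s$ of $P$ satisfies
\[
\sum\lambda_a|z_a|^2=1+\Bigl|\sum\lambda_az_a\Bigr|^2\ge1\,.
\]
Color $z\in R$ by $\lfloor\Lambda|z|^2/\eta\rfloor$. A monochromatic copy would have $\sum\lambda_a|z_a|^2<|z_1|^2+\eta\le1$. The number of colors depends only on $P$ and $\eta$, so $\lim d_P(r)\ge\sqrt2$. \hfill$\Box$
\medskip

For Theorem 5 we need some terminology. A {\em column} in $\RR^d$ is a tuple $c=(c_1,\ldots,c_s)$ with $c_a=L(p_a)$ for some affine map $L\colon\RR^m\to\RR^d$. We put $|c|=\max_a|c_a|$. A {\em weighting} is a finitely supported real function $f$ on the set of columns. Its {\em marginals} and its {\em cost} are
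\[
f_a(x)=\sum_{c\,:\,c_a=x}f(c)\qquad\text{and}\qquad\|f\|=\sum_c|f(c)|\,|c|^2\,.
\]
We call $f$ {\em balanced} if all $s$ marginals vanish identically.

\begin{prop}\label{weights}
For every $\delta\in(0,\frac12)$ there are a finite set $\Omega$ in some $\RR^d$ and rational weightings $\alpha,\beta,g$ with the following properties.
\begin{enumerate}
\item[(i)] $\bigl||x|^2-1\bigr|\le\delta$ and $\langle x,y\rangle\ge-\tau-\delta$ for all $x,y\in\Omega$.
\item[(ii)] $\alpha$ and $\beta$ are probability distributions on columns with entries in $\Omega$, and $\beta$ is supported on constant columns.
\item[(iii)] $\|g\|\le\delta$, the weighting $f=\alpha-\beta+g$ is balanced, and
\[
\sum_cf(c)\,|c_a-c_b|^2=|p_a-p_b|^2\qquad\text{for all }a,b.
\]
\end{enumerate}
\end{prop}

A {\em tree} of height $h$ over a set $A$ is a labeling of the $2^h$ leaves of the complete binary tree by elements of $A$. A {\em subtree} consists of all leaves below a vertex, and $(T,U)$ is the tree whose two halves are $T$ and $U$. We write $T\cong U$ if an automorphism of the binary tree carries $T$ to $U$. The vector $\cont(T)$ counts how often each label occurs, and $2^{-h}\cont(T)$ is the {\em frequency vector} of $T$.

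Suppose the labels of $X$ are maps defined on a set $I$; for columns, $I=[s]$. Evaluating all labels at $i\in I$ gives a tree $X[i]$. We call $X$ and $Y$ {\em twins} if $X[i]\cong Y[i]$ for every $i\in I$. The automorphism may depend on $i$.

\begin{prop}\label{twins}
For every rational balanced weighting $f\ne0$ there are twin trees of columns $X,Y$ such that $\cont(Y)-\cont(X)$ is a positive multiple of $f$.
\end{prop}

Most leaves of $X$ and $Y$ may be of no use to us. The next statement removes this waste. A number is {\em dyadic} if it is of the form $i/2^j$ with integers $i,j$.

\begin{prop}\label{amplify}
Let $\mathcal C$ be a finite set of maps defined on $I$. For $k\in[N]$, let $X^k,Y^k$ be twins over $\mathcal C$, and put $h_k=\cont(Y^k)-\cont(X^k)$. Let $\nu$ be a probability vector on $\mathcal C$ with positive dyadic entries. Then any finitely many positive vectors of the form $\nu+\xi h_k$, with $\xi\ge0$ dyadic, are the frequency vectors of trees that are pairwise twins.
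\end{prop}

Finally, fix a finite alphabet $\Sigma$ and a height $h$. An {\em $(n,M)$-embedding} is a map $W$ from trees of height $h$ over $\Sigma$ to $\Sigma^n$ of the following kind. Each coordinate of $W(T)$ is either a constant letter or the label of a fixed leaf of $T$, and every leaf is used exactly $M$ times.

\begin{prop}\label{words}
For all $\Sigma,h,r$, and $\eps>0$ there are $n$ and $M$ with $n\le(1+\eps)M2^h$ such that every $r$-coloring of $\Sigma^n$ admits an $(n,M)$-embedding $W$ for which $W(T)$ and $W(U)$ have the same color whenever $T\cong U$.
\end{prop}

We first show how these four statements fit together.

\medskip
\noindent{\bf Proof of Theorem 5.} By the Hales--Jewett theorem~\cite{HJ}, there is an $N$ such that every $r$-coloring of $[s]^N$ has a monochromatic combinatorial line. Let $\delta$ be small. In this proof, implied constants depend only on $P$ and $N$. Take $\Omega,\alpha,\beta,g,f$ from Proposition~\ref{weights}, and twins $X,Y$ with $\cont(Y)-\cont(X)=\kappa f$, $\kappa>0$, from Proposition~\ref{twins}.
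\smallskip

Let $\mathcal C_0$ consist of the zero column, the supports of $\alpha,\beta,g$, and the labels of $X$ and $Y$. We choose a nonnegative rational weighting $\mu$ of cost $O(\delta)$ such that $\mu>|g|$ on $\mathcal C_0$ and
\begin{equation}\label{mu}
\sum_c\mu(c)\langle c_a,c_b\rangle=\gamma\bigl(\langle p_a,p_b\rangle+1\bigr)
\end{equation}
for all $a,b$, where $\gamma=O(\delta)$ is a positive rational.

To do so, start with $|g|$ plus a tiny rational constant on $\mathcal C_0$. The left side of \eqref{mu} then equals $\langle(p_a,1),Q(p_b,1)\rangle$ for a positive semidefinite matrix $Q$ of norm $O(\delta)$. Choose a rational $\gamma=O(\delta)$ exceeding this norm, and write $\gamma I-Q=\sum_{i=1}^{m+1}v_iv_i^T$. Add the columns $\bigl(\langle v_i,(p_a,1)\rangle e\bigr)_a$ with weight $1$ each, where $e\in\RR^d$ is a unit vector. We may assume that $N\gamma<1$.
\smallskip

For a column $c$ and $k\in[N]$, let $c^k$ be the map $w\mapsto c_{w_k}$ on $I=[s]^N$. We use the same notation for weightings and trees. Let $\mathcal C$ be the set of all $c^k$ with $\mu(c)>0$. For $k,l\in[N]$, put
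\[
\nu_0=\beta+\sum_{j=1}^N\mu^j\qquad\text{and}\qquad\nu_{k,l}=\nu_0+(1-l\gamma)f^k\,.
\]
These vectors are positive on $\mathcal C$, since
\begin{equation}\label{nu}
\nu_{k,l}=l\gamma\beta+(1-l\gamma)\alpha^k+\sum_j\mu^j+(1-l\gamma)g^k\,.
\end{equation}
Choose a rational $\lambda>0$ such that $\lambda\nu_0$ has dyadic entries with sum at most $1$, and all the numbers $\lambda(1-l\gamma)/\kappa$ are dyadic. Complete $\lambda\nu_0$ to a probability vector by adding weight to the zero map. Proposition~\ref{amplify}, applied to the twins $X^k,Y^k$, gives pairwise twins $Z_{k,l}$ of some height $h$, whose frequency vectors agree with $\lambda\nu_{k,l}$ away from the zero map.
\smallskip

Let $\Sigma\subset\RR^d$ be the set of values of the maps in $\mathcal C$. Apply Proposition~\ref{words} with tolerance $\lambda\delta/\max_{x\in\Sigma}|x|^2$. Identify a word $(x_1,\ldots,x_n)\in\Sigma^n$ with the point $(\lambda M2^h)^{-1/2}(x_1,\ldots,x_n)$ of $\RR^{dn}$. Let $R$ be the set of all points $W(Z_{k,l}[w])$, where $W$ is an $(n,M)$-embedding, $k,l\in[N]$, and $w\in I$. We have
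\begin{equation}\label{gram}
\bigl\langle W(Z_{k,l}[w]),W(Z_{k,l}[w'])\bigr\rangle=\sum_{c\in\mathcal C}\nu_{k,l}(c)\langle c(w),c(w')\rangle+e(W)\,,
\end{equation}
where $e(W)\in[0,\delta]$ is the contribution of the constant coordinates of $W$.
\smallskip

{\em The set $R$ is a host.} Given an $r$-coloring of $R$, extend it to $\Sigma^n$ and take $W$ from Proposition~\ref{words}. Since the $Z_{k,l}$ are twins, the color of $W(Z_{k,l}[w])$ depends only on $w$. Let $w^1,\ldots,w^s$ be a monochromatic line for this coloring of $I$. Let $k$ be one of its variable positions, and let $l$ be their number. By \eqref{gram}, \eqref{mu}, and Proposition~\ref{weights}(iii), the points $z_a=W(Z_{k,l}[w^a])$ satisfy
\[
|z_a-z_b|^2=l\gamma\,|p_a-p_b|^2+(1-l\gamma)\,|p_a-p_b|^2=|p_a-p_b|^2\,.
\]
They form a monochromatic copy of $P$.
\smallskip

{\em The set $R$ has small diameter.} Since $f$ is balanced, \eqref{mu} and \eqref{gram} give
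\begin{equation}\label{norm}
|W(Z_{k,l}[w])|^2=\sum_c\beta(c)|c|^2+2N\gamma+e(W)=1+O(\delta)\,.
\end{equation}
For $z\in R$, obtain $z'$ by replacing all letters outside $\Omega$ with $0$. By \eqref{nu}, we have $|z-z'|^2=O(\delta)$. For $y,z\in R$, Proposition~\ref{weights}(i), applied position by position, yields
\[
\langle y',z'\rangle\ge-\frac{\tau+\delta}{1-\delta}\,|z'|^2\ge-\tau-O(\delta)\,.
\]
Hence $\diam(R)\le\sqrt{2+2\tau}+O(\sqrt\delta)$.
\smallskip

Finally, append to each $z\in R$ the coordinate $\sqrt{\varrho'^2-|z|^2}$. By \eqref{norm}, it depends only on $W$, so the copies found above remain congruent to $P$. Its variation over $R$ tends to $0$ with $\delta$. For small $\delta$, the resulting set is as required. \hfill$\Box$

\section{Coloring words -- Proof of Proposition~\ref{words}}

Let $\mathcal T$ be the set of trees of height $h$ over $\Sigma$. Call an equivalence relation $\sim$ on $\mathcal T$ {\em good} if Proposition~\ref{words} holds, for all $r$ and $\eps$, with $\sim$ in place of $\cong$. Equality is good.

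\begin{lemma}\label{merge}
Let $\sim$ be good, and let $\sigma$ be a permutation of the leaves that preserves $\sim$ and satisfies $\sigma^2U\sim U$ for all $U$. For any $T\in\mathcal T$, the relation obtained by merging the classes of $T$ and $\sigma T$ is good.
\end{lemma}

\noindent{\bf Proof.} Let $k$ be large and put $L=2k+r$. Choose $(n_1,M_1),\ldots,(n_L,M_L)$ successively, where $(n_l,M_l)$ works for $\sim$ with tolerance $\eps$ and with
\[
r^{\,|\Sigma|^{n_1+\dots+n_{l-1}}\,|\mathcal T|^{L-l}}
\]
colors. Given an $r$-coloring of $\Sigma^{n_1}\times\dots\times\Sigma^{n_L}$, choose embeddings $W_L,\ldots,W_1$ in this order. At step $l$, color a word of $\Sigma^{n_l}$ by the list of colors it receives for all words in the earlier factors and all trees in the later ones. In the end, the color of $(W_1(T_1),\ldots,W_L(T_L))$ depends only on the classes of the $T_l$. By repeating each coordinate of the $l$th factor $\prod_{j\ne l}M_j$ times, we may assume that all $M_l$ equal the same number $M$.
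\smallskip

For a $k$-set $A\subset[L]$, consider the sequence with $T_l=\sigma T$ for $l\in A$ and $T_l=T$ otherwise. By Lov\'asz's theorem~\cite{Lo}, the Kneser graph of $k$-subsets of $[2k+r]$ has chromatic number $r+2$. So two disjoint sets $A$ and $B$ give the same color.

Define $W(U)$ by taking $T_l=\sigma U$ on $A$, $T_l=U$ on $B$, and $T_l=T$ elsewhere. The color of $W(U)$ depends only on the class of $U$. Moreover, $W(T)$ has the color of $A$, and $W(\sigma T)$ has the color of $B$. Every leaf is used $2kM$ times, and the length is at most $(1+\eps)(2k+r)M2^h$. Since $\eps$ and $r/k$ can be arbitrarily small, the lemma follows. \hfill$\Box$
\medskip

The automorphism group of the binary tree is a $2$-group. It therefore has a chain of subgroups $\{1\}=G_0<G_1<\cdots$, each of index $2$ in the next. An element $\sigma\in G_{i+1}\setminus G_i$ acts on the $G_i$-orbits in $\mathcal T$ as an involution. Merge the pairs of orbits $\{O,\sigma O\}$ one at a time. Every intermediate relation satisfies the hypothesis of Lemma~\ref{merge}. By induction, the orbit relation of each $G_i$ is good, and the proposition follows.

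\section{Twin trees -- Proofs of Propositions~\ref{twins} and~\ref{amplify}}

We need a measure of how close two trees over $\RR^d$ are to being isomorphic. Consider trees whose labels are maps $\RR^k\to\RR^d$ of the form $x+t_iy$, each depending on at most one of the variables $t_1,\ldots,t_k$. A pair $(S,S')$ of such trees is a {\em $k$-cube} if, for every $i$, they become isomorphic when $t_i$ is set to $0$.

Setting all variables to $1$ in a $k$-cube gives two trees over $\RR^d$, which we call {\em $k$-adjacent}. Trees joined by a chain of $k$-adjacent ones are {\em $k$-equivalent}. Isomorphic trees are $k$-adjacent for every $k$. Replacing a subtree by a $k$-adjacent one produces a $k$-adjacent tree.

\begin{lemma}\label{exchange}
Interchanging two disjoint $k$-adjacent subtrees of a tree produces a $(k+1)$-equivalent tree. In particular, trees with the same content are $2$-equivalent.
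\end{lemma}

\noindent{\bf Proof.} Let the subtrees $U,U'$ come from the $k$-cube $(S,S')$. Below their last common ancestor, the tree has the form $(C\langle U\rangle,C'\langle U'\rangle)$, where $C$ and $C'$ are trees with a hole. After an automorphism of the second half, the two holes are in the same place. Outside the holes, put $C''=C+t_{k+1}(C'-C)$. Then
\[
(C\langle S\rangle,C''\langle S'\rangle)\qquad\text{and}\qquad(C\langle S'\rangle,C''\langle S\rangle)
\]
form a $(k+1)$-cube. Indeed, for $t_{k+1}=0$ we swap the halves, and for $t_i=0$ with $i\le k$ we use $S\cong S'$. The second claim follows because any two single leaves are $1$-adjacent. \hfill$\Box$
\medskip

Fix $k$. A {\em move} is an ordered pair $U\to U'$ of $k$-equivalent trees. A finite list of moves $U_i\to U_i'$ is {\em removable} if some tree contains the $U_i$ as disjoint subtrees and is $(k+1)$-equivalent to the tree obtained by replacing each $U_i$ with $U_i'$. Such a witness can be enlarged at will. Unions and reversals of removable lists are removable.

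Suppose a tree has several disjoint subtrees that are $k$-equivalent. Enlarge it so that it also contains, disjointly, the intermediate members of chains joining them. The adjacency graph on all these subtrees is connected, so the interchanges in Lemma~\ref{exchange} generate all their permutations. This has two consequences. Every cyclic list $U_1\to U_2,\ldots,U_q\to U_1$ is removable. Also, a removable list stays removable when two mutually reverse moves are deleted.

Hence the lists of moves, modulo removable lists, form an abelian group, in which a list is zero exactly when it is removable. Denote the class of $U\to U'$ by $[U,U']$. Then
\[
[U,U']+[U',U'']=[U,U'']\,,\qquad\text{and}\qquad[U,U']=0\ \text{ if }\ U\cong U'.
\]

For a tree $T$, obtain $T^{(2)}$ and $T^{(1)}$ by replacing every leaf $x$ with $(x,x)$ and $(x,0)$, respectively. Both operations preserve $k$-equivalence.

\begin{lemma}\label{double}
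If $U$ and $U'$ are $k$-equivalent, then $[U^{(2)},U'^{(2)}]=2^k\,[U^{(1)},U'^{(1)}]$.
\end{lemma}

\noindent{\bf Proof.} We may assume that $U,U'$ come from a $k$-cube $(S,S')$. Let $v=(v_1,\ldots,v_k)$, where $v_i=(v_i',v_i'')$. Obtain $S_v$ by replacing every label $x+t_iy$ with the pair $(x+v_i'y,\,x+v_i''y)$, and define $S'_v$ likewise. If some $v_i$ is $(0,0)$, then $S_v\cong S'_v$. For $v_1,\ldots,v_k\in\{0,1\}^2$, the trees $S_v,S'_v$ are $k$-adjacent, as is seen by substituting $t_iv_i$ for $v_i$. Put $e(v)=[S_v,S'_v]$.
\smallskip

Fix $i$ and all $v_l$ with $l\ne i$. Write $F(u,u')$ for the tree obtained from $S$ by using $(u,u')$ in position $i$ and $t_lv_l$ in each position $l\ne i$. Define $F'$ in the same way from $S'$. Consider
\[
\Bigl(\bigl(F(t_i,t_{k+1}),\,F(0,0)\bigr),\ \bigl(F'(t_i,0),\,F'(0,t_{k+1})\bigr)\Bigr)
\]
and the tree obtained from it by interchanging $F$ and $F'$. They form a $(k+1)$-cube. If $t_i=0$ or $t_{k+1}=0$, each half of one tree is isomorphic to the opposite half of the other. If another variable vanishes, then $F\cong F'$ for all arguments. Displaying only $v_i$, we conclude that
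\[
e(1,1)+e(0,0)=e(1,0)+e(0,1)\,.
\]
Here $e(0,0)=0$. Also $e(1,0)=e(0,1)$, by swapping the leaves in every pair that comes from a label involving $t_i$. Applying this for each $i$ gives
\[
[U^{(2)},U'^{(2)}]=2^k\,e\bigl((1,0),\ldots,(1,0)\bigr)\,.
\]

Finally, obtain $S^*$ and $S^\dagger$ from $S$ by replacing $x+t_iy$ with $(x+t_iy,\,x)$ and with $(x+t_iy,\,x-t_{k+1}x)$, respectively, and do the same for $S'$. Then $(S^*,S'^\dagger)$ and $(S'^*,S^\dagger)$ form a $(k+1)$-cube. Therefore $e((1,0),\ldots,(1,0))=[U^{(1)},U'^{(1)}]$. \hfill$\Box$

\begin{lemma}\label{lift}
Let $U,U'$ be $s$-adjacent and let $j\in[s]$. There are trees of columns $X,Y$ with $X[j]=U$, $Y[j]=U'$, $\cont(X)=\cont(Y)$, and $X[a]\cong Y[a]$ for all $a\ne j$.
\end{lemma}

\noindent{\bf Proof.} Let $U,U'$ come from the $s$-cube $(S,S')$. For $a\ne j$, choose an affine function $u_a$ with $u_a(p_j)=1$ and $u_a(p_a)=0$, and let $u_j\equiv1$. Substituting $u_a$ for $t_a$, for all $a$, turns $S$ and $S'$ into trees of columns $X$ and $Y$ with the required $X[a]$ and $Y[a]$.

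A label involving $t_i$ occurs equally often in $S$ and $S'$, as is seen by setting another variable to $0$. The same then follows for the constant labels. Thus $\cont(X)=\cont(Y)$. \hfill$\Box$
\medskip

\noindent{\bf Proof of Proposition~\ref{twins}.} We may assume that $f$ is integer-valued. Call a pair of trees of columns $X,Y$ {\em $j$-good} if they have the same height, $\cont(Y)-\cont(X)$ is a nonzero multiple of $f$, and $X[a]\cong Y[a]$ for all $a<j$. The positive and negative parts of $f$ have the same total weight. Padding them with zero columns gives a $1$-good pair. It suffices to pass from a $j$-good pair to a $(j+1)$-good one, for $j\le s$; at the end we interchange $X$ and $Y$ if necessary.
\smallskip

Since $f$ is balanced, $X[j]$ and $Y[j]$ have the same content, so they are $2$-equivalent. Suppose they are $k$-equivalent, where $2\le k<s$. By Lemma~\ref{double}, the list consisting of $X[j]^{(2)}\to Y[j]^{(2)}$ and $2^k$ copies of $Y[j]^{(1)}\to X[j]^{(1)}$ is removable. In a witness, replace the corresponding subtrees with the trees of columns $X^{(2)}$ and $Y^{(1)}$, and every other label $x$ with the constant column $x$. Call the result $\tilde X$. Obtain $\tilde Y$ in the same way, with $X$ and $Y$ interchanged. Then
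\[
\cont(\tilde Y)-\cont(\tilde X)=(2-2^k)\bigl(\cont(Y)-\cont(X)\bigr)\,.
\]
The new pair is $j$-good, and $\tilde X[j],\tilde Y[j]$ are $(k+1)$-equivalent.
\smallskip

We may thus assume that there is a chain $Y[j]=T_0,T_1,\ldots,T_l=X[j]$ of $s$-adjacent trees. By repeating a term, we arrange that $l+1$ is a power of $2$. For $i\in[l]$, apply Lemma~\ref{lift} to $T_{i-1},T_i$ to get $X_i,Y_i$, and put $X_0=X$, $Y_0=Y$. Join $X_0,\ldots,X_l$ into one tree $\hat X$. Here $X_i$ hangs at the vertex given by the binary digits of $i$, read from the least significant one. Define $\hat Y$ likewise.

The difference of contents is unchanged, and $\hat X[a]\cong\hat Y[a]$ for $a<j$. The trees $\hat X[j]$ and $\hat Y[j]$ consist of
\[
T_l,T_0,\ldots,T_{l-1}\qquad\text{and}\qquad T_0,T_1,\ldots,T_l\,.
\]
With our ordering of the digits, the shift $i\mapsto i+1\pmod{l+1}$ is induced by a tree automorphism. Hence the pair $\hat X,\hat Y$ is $(j+1)$-good. \hfill$\Box$
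\medskip

\noindent{\bf Proof of Proposition~\ref{amplify}.} Fix a tree $X$ over $\mathcal C$, of height $h^*$, that contains all the $X^k$ as disjoint subtrees. For a tree $T$ over $\mathcal C$ of height $h$, define a tree $\Phi(T)$ of height $|\mathcal C|h+h^*$ as follows. A leaf of $\Phi(T)$ is a sequence $(\omega_c)_{c\in\mathcal C}$ of leaves of $T$, followed by a leaf $\omega$ of $X$. Its label is $T(\omega_{X(\omega)})$.

The trees $T$ and $\Phi(T)$ have the same frequency vector, say $\nu_T$. If $T,T'$ are twins, then so are $\Phi(T),\Phi(T')$: apply the automorphism carrying $T[i]$ to $T'[i]$ to each $\omega_c$.
\smallskip

Whenever $T(\omega_c)=c$ for all $c$, the subtree of $\Phi(T)$ below $(\omega_c)_c$ is a copy of $X$. In any number of these copies we may replace $X^k$ with $Y^k$. The result is a twin of $\Phi(T)$ with frequency vector $\nu_T+\zeta h_k$. Here $\zeta$ can be any multiple of $2^{-|\mathcal C|h-h^*}$ between $0$ and $2^{-h^*}\prod_c\nu_T(c)$.

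Start with a tree $Z$ of frequency vector $\nu$, so tall that each of the given numbers $\xi$ is a multiple of $2^{-\mathrm{height}(Z)}$. The product $\prod_c\nu_T(c)$ is bounded away from $0$ on the segment from $\nu$ to $\nu+\xi h_k$. So we can reach its endpoint in finitely many steps, and then stay there. For large $j$, each of the given vectors is therefore the frequency vector of a twin of $\Phi^j(Z)$. \hfill$\Box$

\section{Balanced weightings -- Proof of Proposition~\ref{weights}}

In this section, implied constants depend only on $P$, unless stated otherwise. We will construct $\alpha$ and $\beta$ in dimension $d=O_\delta(n)$, with marginals that differ by $O(n^{-1/2})$. We then show, by duality, that correcting this error costs only a further factor $O(\log d)$.

\begin{lemma}\label{dictionary}
For every $\delta\in(0,\frac12)$ and $n\ge2$ there are $d=O_\delta(n)$, a finite set $\Omega\subset\RR^d$, and rational weightings $\alpha,\beta$ that satisfy (i) and (ii) of Proposition~\ref{weights}, as well as the following. For all $a,b$ and all $d\times d$ matrices $B$ of operator norm at most $1$,
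\begin{gather}
\sum_x|\alpha_a(x)-\beta_a(x)|=O(n^{-1/2})\,,\qquad\sum_c\beta(c)|c|^2=1+O(n^{-1/2})\,,\label{close}\\
\sum_c\alpha(c)\langle c_a,Bc_b\rangle=\langle p_a,p_b\rangle\sum_c\beta(c)\langle c_1,Bc_1\rangle+O(n^{-1/2})\,.\label{moment}
\end{gather}
\end{lemma}

\noindent{\bf Proof.} We first work in $(\RR^m)^{\otimes n}$. The unit vectors $x_w=p_{w_1}\otimes\dots\otimes p_{w_n}$, $w\in[s]^n$, have inner products at least $-\tau$, because the interval $[-\tau,1]$ is closed under multiplication. Choose $w\in[s]^n$ and $i\in[n]$ uniformly at random. Let $\beta$ be the distribution of the constant column $x_w$. Let $\alpha$ be the distribution of the column whose $a$th entry is $x_w$ with the $i$th factor replaced by $p_a$.

After the replacement, the word $w$ has density $\frac sn|\{i:w_i=a\}|$ with respect to the uniform distribution. This density has variance $(s-1)/n$, which gives the first bound in \eqref{close}.
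\smallskip

The matrix $\sigma=\frac1s\sum_ap_ap_a^T$ is positive definite and has trace $1$. Put $M=\EE\,x_wx_w^T=\sigma^{\otimes n}$, and
\[
Z_{ab}=\sum_c\alpha(c)\,c_ac_b^T-\langle p_a,p_b\rangle M\,.
\]
Then $Z_{ab}=MA$, where $A=\frac1n\sum_iA_i$ and $A_i$ acts on the $i$th factor as $A_0=\sigma^{-1}p_ap_b^T-\langle p_a,p_b\rangle I$. Since $\tr(\sigma A_0)=0$, we have $\tr(A_i^TMA_j)=0$ for $i\ne j$. By the Cauchy--Schwarz inequality, the trace norm satisfies
\[
\|Z_{ab}\|_1\le(\tr M)^{1/2}\bigl(\tr A^TMA\bigr)^{1/2}=O(n^{-1/2})\,.
\]

Now let $L$ be a matrix with $d$ rows and independent $N(0,1/d)$ entries, where $d\ge n$ is a sufficiently large multiple of $n$, depending on $\delta$ and $s$. By the Johnson--Lindenstrauss lemma~\cite{JL}, with probability more than $\frac12$ the map $L$ changes no inner product among the $s^n$ vectors $x_w$ by more than $\delta$. The singular value decomposition gives $\EE\|LZ_{ab}L^T\|_1\le\|Z_{ab}\|_1$. Also $\EE\bigl||Lx_w|^2-1\bigr|\le\sqrt{2/d}$.

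By Markov's inequality, we can therefore choose $L$ so that, in addition, all $\|LZ_{ab}L^T\|_1$ and $|\tr(LML^T)-1|$ are $O(n^{-1/2})$. Let $\Omega=\{Lx_w\}$, and replace $\alpha,\beta$ with their images under $L$. A linear map takes columns to columns, and it does not increase the distance between marginals. \hfill$\Box$
\medskip

The next lemma is the only place where we use that $P$ is Ramsey, apart from its being spherical. The coloring is of the kind introduced in~\cite{EGM}.

\begin{lemma}\label{obstruction}
Suppose that functions $\chi_a\colon\RR\to\RR$ and numbers $\kappa_{ab}$ satisfy
\[
\sum_a\chi_a(u_a)=\sum_{a,b}\kappa_{ab}(u_a-u_b)^2
\]
for every column $u$ in $\RR$. Then $\kappa:=\sum_{a,b}\kappa_{ab}|p_a-p_b|^2=0$.
\end{lemma}

\noindent{\bf Proof.} For a point $z$ of any dimension, let $\chi_a(z)$ be the sum of $\chi_a$ over its coordinates. Then $\sum_a\chi_a(z)=0$ for every $z$, while $\sum_a\chi_a(z_a)=\kappa$ for every congruent copy $z_1,\ldots,z_s$ of $P$. Suppose $\kappa\ne0$. Divide $[0,1)$ into $2s$ equal half-open intervals, and color $z$ by the intervals containing the fractional parts of the $s$ numbers $\chi_a(z)/(2\kappa)$. For a monochromatic copy, the sum
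\[
\sum_a\frac{\chi_a(z_a)-\chi_a(z_1)}{2\kappa}=\frac12
\]
would be at distance less than $\frac12$ from an integer. Thus $P$ would not be Ramsey. \hfill$\Box$

\begin{lemma}\label{structure}
Let $\varphi_1,\ldots,\varphi_s\colon\RR^d\to\RR$ vanish at $0$, and let $\theta(c)=\sum_{a,b}\theta_{ab}|c_a-c_b|^2$. Suppose that
\begin{equation}\label{dual}
\Bigl|\sum_a\varphi_a(c_a)+\theta(c)\Bigr|\le|c|^2\qquad\text{for every column }c.
\end{equation}
Then there are functions $\psi_a$ with $\varphi_a(x)-\psi_a(x)=O(\log2d)$ for $|x|\le2$, and matrices $B_{ab}$ of operator norm $O(\log2d)$, such that every column $c$ satisfies
\[
\sum_a\psi_a(c_a)+\theta(c)=\sum_{a,b}\langle c_a,B_{ab}c_b\rangle\,.
\]
\end{lemma}

No regularity is assumed of the functions $\varphi_a$. Before proving this lemma, we deduce the proposition from it.

\medskip
\noindent{\bf Proof of Proposition~\ref{weights}.} Take $\Omega,\alpha,\beta$ from Lemma~\ref{dictionary}, with $n$ large. Let $\varphi_a$ and $\theta$ satisfy \eqref{dual}, and put $\theta(P)=\sum\theta_{ab}|p_a-p_b|^2$. We claim that
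\begin{equation}\label{claim}
\sum_c\bigl(\alpha(c)-\beta(c)\bigr)\Bigl(\sum_a\varphi_a(c_a)+\theta(c)\Bigr)=\theta(P)+O(n^{-1/2}\log2d)\,.
\end{equation}
Apply Lemma~\ref{structure}, and put $B=\sum_{a,b}(\langle p_a,p_b\rangle-1)B_{ab}$. By \eqref{close} and \eqref{moment}, the left side of \eqref{claim} equals
\[
\sum_c\beta(c)\langle c_1,Bc_1\rangle+O(n^{-1/2}\log2d)\,.
\]
Fix $x\in\RR^d$, and write $b_{ab}=\langle x,B_{ab}x\rangle$. The functions
\[
\chi_a(y)=\psi_a(yx)-\tfrac12y^2\sum_b(b_{ab}+b_{ba})
\]
satisfy the hypothesis of Lemma~\ref{obstruction}, with $\kappa_{ab}=-\frac12b_{ab}-|x|^2\theta_{ab}$. Since $|p_a-p_b|^2=2-2\langle p_a,p_b\rangle$, that lemma gives $\langle x,Bx\rangle=\theta(P)|x|^2$. In particular, $\theta(P)=O(\log2d)$. Now \eqref{claim} follows from the second bound in \eqref{close}.
\smallskip

For a weighting $g$, let $\partial g$ consist of its marginals on $\RR^d\setminus\{0\}$ and the matrix with entries $\sum_cg(c)|c_a-c_b|^2$. The linear functionals on the space of such data are given by the tuples $(\varphi_a,\theta)$. Put
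\[
v=\bigl(0,(|p_a-p_b|^2)_{a,b}\bigr)-\partial(\alpha-\beta)\,.
\]
By \eqref{claim}, every functional that satisfies \eqref{dual} has value $O(n^{-1/2}\log2d)$ at $v$. It follows that $v$ lies in the image of $\partial$: otherwise a functional vanishing on this image could be arbitrarily large at $v$. The Hahn--Banach theorem, applied to the seminorm $u\mapsto\inf\{\|g\|:\partial g=u\}$ on the image, then gives
\[
\inf\{\|g\|:\partial g=v\}=O(n^{-1/2}\log2d)\,.
\]
As $d=O_\delta(n)$, for large $n$ we find $g$ with $\partial g=v$ and $\|g\|<\delta$. After adding a multiple of the zero column to $g$, the weighting $f=\alpha-\beta+g$ satisfies (iii).
\smallskip

It remains to make $g$ rational. Being balanced is a rational linear condition, so $f=\sum\lambda_if_i$ with rational balanced weightings $f_i$ and real $\lambda_i$. Choose rationals $q_i$ close to $\lambda_i$. Replace $(\lambda_i-q_i)f_i$ with the image of $f_i$ under dilation by $|\lambda_i-q_i|^{1/2}$, taken with the sign of $\lambda_i-q_i$. This makes $f$ rational and preserves the identities in (iii). It increases $\|g\|$ by at most $2\sum|\lambda_i-q_i|\,\|f_i\|$, which can be made arbitrarily small. \hfill$\Box$
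\medskip

The factor $\log2d$ in Lemma~\ref{structure} comes from the following stability statement. A form is {\em biadditive} if it is additive in each variable; it need not be continuous.

\begin{lemma}\label{stable}
Suppose that $q\colon\RR^d\to\RR$ satisfies
\begin{equation}\label{para}
|q(x+y)+q(x-y)-2q(x)-2q(y)|\le|x|^2+|y|^2\qquad\text{for all }x,y.
\end{equation}
Then there is a symmetric biadditive form $G$ with $q(x)-G(x,x)=O(\log2d)$ for $|x|\le2$. The implied constant is absolute.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{structure}.} Fix $j$, take $u_1,\ldots,u_s$ as in the proof of Lemma~\ref{lift}, and let $u_{s+1}\equiv1$. Apply \eqref{dual} to the columns given by $x+\sum_ie_iu_iy_i$, where $e\in\{0,1\}^{s+1}$, and take the alternating sum over $e$. This removes $\varphi_a$ for $a\ne j$. It also removes $\theta$, because $s+1\ge3$. Hence the $(s+1)$-fold differences of $\varphi_j$ satisfy
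\[
\Delta_{y_1}\cdots\Delta_{y_{s+1}}\varphi_j(x)=O\Bigl(|x|^2+\sum|y_i|^2\Bigr)\,.
\]
Let $\mu$ be a fixed finitely supported function on $\mathbb Z^2$ that annihilates all polynomials of degree at most $s$ without constant term. After changing $\mu(0,0)$, it is a linear combination of translates of $(s+1)$-fold differences. Since $\varphi_j(0)=0$, we get
\begin{equation}\label{principle}
\sum_{i,i'}\mu(i,i')\,\varphi_j(ix+i'y)=O_\mu(|x|^2+|y|^2)\,.
\end{equation}

Let $D$ be the operator $D\varphi(x)=\varphi(2x)$. Let $\pi_1,\ldots,\pi_s$ be the Lagrange interpolation polynomials for the nodes $2,4,\ldots,2^s$, and put $\varphi_{a,k}=\pi_k(D)\varphi_a$. Then $\varphi_a=\sum_k\varphi_{a,k}$. On polynomials of degree at most $s$ without constant term, $\pi_k(D)$ extracts the homogeneous part of degree $k$. So \eqref{principle} shows that
\[
\varphi_{a,k}(2x)=2^k\varphi_{a,k}(x)+O(|x|^2)\,,
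\]
and that $\varphi_{a,2}$ satisfies \eqref{para} up to a constant factor. Applying $\pi_k(D)$ to the expression in \eqref{dual} gives
\[
\sum_a\varphi_{a,k}(c_a)=O(|c|^2)\quad(k\ne2)\,,\qquad\sum_a\varphi_{a,2}(c_a)+\theta(c)=O(|c|^2)\,.
\]

For $k\ne2$, let $\psi_{a,k}(x)=\lim2^{-kl}\varphi_{a,k}(2^lx)$, where $l\to\infty$ if $k>2$, and $l\to-\infty$ if $k=1$. The limit exists, it differs from $\varphi_{a,k}(x)$ by $O(|x|^2)$, and $\sum_a\psi_{a,k}(c_a)=0$ for every column. For $k=2$, let $\psi_{a,2}(x)=G_a(x,x)$ be the approximation to $\varphi_{a,2}$ from Lemma~\ref{stable}. Put $\psi_a=\sum_k\psi_{a,k}$.

On the space of columns, $\sum_a\psi_a(c_a)+\theta(c)$ is now the diagonal of a symmetric biadditive form, and it is $O(\log2d)$ for $|c|\le1$. A locally bounded biadditive form is bilinear. Extend it to $(\RR^d)^s$ by orthogonal projection onto the space of columns, and let $B_{ab}$ be the blocks of its matrix. \hfill$\Box$
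\medskip

\noindent{\bf Proof of Lemma~\ref{stable}.} From \eqref{para} we get $q(0)=0$, $|q(x)-q(-x)|\le|x|^2$, and $|q(2x)-4q(x)|\le2|x|^2$. Put $F(x,y)=\frac14\bigl(q(x+y)-q(x-y)\bigr)$. Then $F(x,x)=q(x)+O(|x|^2)$ and $F(x,y)=F(y,x)+O(|x|^2+|y|^2)$. Two applications of \eqref{para} compare $F(x,y)+F(x',y)$ with $2F(\frac{x+x'}2,y)$. Using this also for the pair $x+x',0$, we obtain
\begin{equation}\label{cauchy}
F(x+x',y)=F(x,y)+F(x',y)+O(|x|^2+|x'|^2+|y|^2)\,.
\end{equation}

{\em Step 1: reduction to locally bounded $q$.} Let $\phi\colon\RR^d\to\RR$ be a function whose Cauchy difference $\phi(x+x')-\phi(x)-\phi(x')$ is bounded on bounded sets. Let $\ell$ be the linear function that agrees with $\phi$ on the standard basis. Put $\tilde\phi(x)=(\phi-\ell)(\{x\})$, where $\{x\}$ is the coordinatewise fractional part. The Cauchy difference of $\tilde\phi$ is bounded everywhere. Hence, as in~\cite{Hy},
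\[
H\phi(x)=\ell(x)+\lim_{l\to\infty}2^{-l}\tilde\phi(2^lx)
\]
exists and is additive. The operator $H$ is linear. On any bounded set, $\phi-H\phi$ is bounded in terms of $d$, the set, and the Cauchy difference of $\phi$ on a larger bounded set.

Apply $H$ to $F$ in the first variable, and then in the second. We obtain a biadditive form that differs from $F$ by a locally bounded function. Subtracting its diagonal from $q$ preserves \eqref{para}. So we may assume that $q$ is locally bounded, and it suffices to approximate it by a real quadratic form.
\smallskip

{\em Step 2: homogeneity.} Fix $x\ne0$. Put $h(\lambda)=\bigl(q(\lambda x)-\lambda^2q(x)\bigr)/|x|^2$, and let $K=\sup_{[0,1]}|h|<\infty$. The function $h$ satisfies \eqref{para}, and $h(1)=0$. For $0\le\lambda\le\frac12$, doubling gives $|h(\lambda)|\le\frac K4+\frac18$. For $\frac12\le\lambda\le1$, inequality \eqref{para} for $\lambda$ and $1-\lambda$ gives $|h(\lambda)|\le\frac{3K}4+\frac58$. Thus $K\le\frac52$. By repeated doubling or halving,
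\begin{equation}\label{homog}
q(\lambda x)=\lambda^2q(x)+O\bigl(\lambda^2(1+\bigl|\log|\lambda|\bigr|)\,|x|^2\bigr)\qquad(\lambda\ne0).
\end{equation}

{\em Step 3: measurability.} By \eqref{cauchy} and the approximate symmetry of $F$, we have $F(x,y)=2^{-l}F(x,2^ly)+O(|x|^2)$ as long as $2^l|y|\le|x|$. By local boundedness, $\limsup_{y\to0}|F(x,y)|=O(|x|^2)$. Also $q(y)\to0$ as $y\to0$, by \eqref{homog}. Together with \eqref{para}, this shows that the upper semicontinuous envelope of $q$ differs from $q(x)$ by $O(|x|^2)$. Passing to this envelope changes \eqref{para} and \eqref{homog} only by absolute factors. So we may assume that $q$ is Borel measurable.
\smallskip

{\em Step 4: Gaussian averages.} Let $g_1,g_2,\ldots$ be independent standard normal variables. By \eqref{homog}, $\EE\,q(g_1x)=q(x)+O(|x|^2)$. If $U$ and $V$ are independent centered Gaussian vectors, then $U+V$ and $U-V$ have the same distribution. So \eqref{para} gives
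\[
\EE\,q(U+V)=\EE\,q(U)+\EE\,q(V)+O(\EE|U|^2+\EE|V|^2)\,.
\]
Halving the index set repeatedly, we obtain
\begin{equation}\label{gauss}
\EE\,q\Bigl(\sum_{i=1}^kg_iy_i\Bigr)=\sum_{i=1}^kq(y_i)+O(\log2k)\sum_{i=1}^k|y_i|^2\,.
\end{equation}

Now let $k\le d^2+1$ and $|x_1|,\ldots,|x_k|\le2$. Suppose that $\sum\lambda_ix_ix_i^T=0$ and $\sum|\lambda_i|=1$. Put $y_i=|\lambda_i|^{1/2}x_i$. The sums of $g_iy_i$ over $\lambda_i>0$ and over $\lambda_i<0$ have the same covariance, hence the same distribution. By \eqref{gauss}, \eqref{homog}, and the inequality $\sum|\lambda_i|\log(1/|\lambda_i|)\le\log k$, we get
\[
\Bigl|\sum\lambda_iq(x_i)\Bigr|\le C\log2d
\]
with an absolute constant $C$. By linear programming duality, any $d^2+1$ points of the ball $|x|\le2$ admit a real quadratic form that is within $C\log2d$ of $q$ at each of them. The space of quadratic forms has dimension at most $d^2$. By Helly's theorem and compactness, a single form works for the whole ball. \hfill$\Box$

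\section{Concluding remarks}

\noindent{\bf I. The role of the Ramsey hypothesis.} We used only that $P$ is spherical and satisfies the conclusion of Lemma~\ref{obstruction}. These two conditions therefore characterize the Ramsey sets, and they must be equivalent to the tensor condition of~\cite{OAI}. For a transitive set they can be checked directly. Average the identity $\sum_a\chi_a(z_a)=\kappa$ over the images of $P$ under its symmetry group. Each $z_a$ is then uniformly distributed on $P$, so $\kappa=0$. Thus the first half of Corollary 4 does not depend on~\cite{OAI}.

\bigskip
\noindent{\bf II. Attaining the infimum.} Our hosts may exceed the optimal diameter slightly, because of the weighting $g$, the background $\mu$, the random projection, and the constant coordinates in Proposition~\ref{words}. Theorem 2 shows that a Ramsey set with $\varrho(P)\le\diam(P)/\sqrt2$ needs no fixed positive excess, however many colors are used. We have not been able to remove the excess altogether.

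\begin{quest}
Is every Ramsey set with $\varrho(P)<\diam(P)/\sqrt2$ diameter-Ramsey?
\end{quest}

\bigskip
\noindent{\bf III. The rate of convergence.} If $\varrho(P)>\diam(P)/\sqrt2$, the coloring in the proof of Theorem 2 gives $\sqrt2\,\varrho(P)-d_P(r)=O_P(1/r)$.

\begin{quest}
Is this the right order of magnitude?
\end{quest}

\end{document}
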